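\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}

\title{Semisimple restrictions from $\Spin(N)$ to $\Spin(N-1)$\\ in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the irreducible representations of $\Spin(N)$ in odd characteristic whose restriction to $\Spin(N-1)$ is semisimple, or equivalently multiplicity free, and we give their branching rule. The answer is a combinatorial test on the highest weight, valid for all ranks and all odd primes. This solves for orthogonal groups the problem solved for general linear groups by Brundan, Kleshchev and Suprunenko, and extends the classification of irreducible restrictions by Ford and by Cavallin and Testerman. The constituents are obtained as residues of a rational family of equivariant maps.
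\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In characteristic zero, an irreducible representation of $\GL(N)$ or $\Spin(N)$ restricts to $\GL(N-1)$ or $\Spin(N-1)$ as a multiplicity free sum indexed by interlacing weights. In positive characteristic some of these constituents disappear, others are repeated, and the restriction is rarely semisimple. For general linear groups, Brundan, Kleshchev and Suprunenko \cite{BKS} found all the semisimple restrictions and their constituents. This paper treats spin groups. Throughout, $k$ is an algebraically closed field of characteristic $p>2$, and we set $G=\Spin(N)$ and $H=\Spin(N-1)$. We write $L(\lambda)$ for the simple rational module of highest weight $\lambda$.

\subsection{Earlier results}

Restrictions from $G$ to $H$ have mostly been studied in connection with the maximal subgroups of classical groups, following Seitz \cite{Sei}. For odd $N$, Ford \cite{For} classified the modules which restrict to a sum of two simple modules exchanged by the graph automorphism of $H$. For even $N$, Cavallin and Testerman \cite{CT} classified the modules which stay simple, and found a family missing from \cite{Sei}. At the other extreme, the classical branching rule survives when $p$ is large compared with $N$ and $\lambda$. To our knowledge, no criterion covering all highest weights was known.

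\subsection{The criterion}

\subsubsection{Poles and pivots}

We write weights of $G$ and $H$ in the usual coordinates as $\lambda=(\lambda_1,\dots,\lambda_{\lfloor N/2\rfloor})$ and $\mu=(\mu_1,\dots,\mu_{\lfloor (N-1)/2\rfloor})$. We extend them to sequences of lengths $N$ and $N-1$ by the rules $\lambda_{N+1-i}=-\lambda_i$ and $\mu_{N-i}=-\mu_i$. In the same way, the weights of the natural module of $H$ are $\eps_1,\dots,\eps_{N-1}$, with $\eps_{N-i}=-\eps_i$. Define elements of $\mathbb F_p$ by
\[
\alpha_i=\lambda_i+\tfrac N2-i+[2i>N],\qquad \beta_i=\mu_i+\tfrac N2-i+[2i>N],
\]
where the bracket is $1$ if the inequality holds and $0$ otherwise. Then $\alpha_{N+1-i}=-\alpha_i$ and $\beta_{N-i}=1-\beta_i$, except for the middle term, which is $\alpha_{(N+1)/2}=\hf$ or $\beta_{N/2}=0$. In $k(z)$, set
\[
\pi_j(z)=\prod_{i\le j}\frac{z-\alpha_i}{z-\beta_i}\quad(0\le j\le N-1),\qquad B(z)=(z-\alpha_N)\pi_{N-1}(z).
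\]
The order of the pole of $\pi_j$ at $r$ is $o_j(r)=\#\{i\le j:\beta_i=r\}-\#\{i\le j:\alpha_i=r\}$. For fixed $\lambda$, we use the following terms.
\begin{itemize}
\item $r$ is a \emph{pole of $\mu$} if $o_j(r)>0$ for some $j$.
\item $j$ is a \emph{pivot of $\mu$ at $r$} if $o_j(r)>o_i(r)$ for all $0\le i<j$. This forces $r=\beta_j\neq\alpha_j$.
\item $\mu$ is \emph{reduced} if $o_j(r)\le1$ for all $j$ and $r$.
\end{itemize}
One more condition is needed at the point $\hf$. Set
\begin{equation}\label{eq:Ri}
R_i(z)=\frac1{z-\beta_i}\prod_{j<i}\frac{z-\beta_j+1}{z-\beta_j}\quad(2i\le N),\qquad
\tau(z)=-\Big(1+\frac1{2z}\Big)\frac{B(z)}{B(-z)}.
\end{equation}
These functions depend only on $\mu$. We call $\mu$ \emph{clear} if none of the functions $R_i(z)$ and $\tau(z)R_i(-z)$ has a pole at $z=-\hf$.

\subsubsection{The set $\Theta(\lambda)$}

Deleting the first coordinates of $\lambda$ and $\mu$ gives weights $\bar\lambda$ and $\bar\mu$ of $\Spin(N-2)$ and $\Spin(N-3)$. We say that $\mu$ \emph{descends} if at least one of the following holds:
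\begin{enumerate}
\item[(a)] $N-1$ is a pivot of $\mu$;
\item[(b)] $\beta_{N-1}=\hf$, this point is a pole of $\mu$, and $\bar\mu$ is clear.
\end{enumerate}
We define a finite set $\Theta(\lambda)$ by induction on $N$. If $N\le2$, it consists of the empty weight. If $N\ge3$, then for each $\bar\mu\in\Theta(\bar\lambda)$ we start from $\mu=(\lambda_1,\bar\mu)$ and replace $\mu$ by $\mu-\eps_1$ for as long as $\mu$ descends, at most $p-1$ times. The set $\Theta(\lambda)$ consists of all the weights met along the way, starting points included.

\subsubsection{Main results}

\begin{theorem}\label{thm:main}
Let $N\ge3$ and let $\lambda$ be a $p$-restricted dominant weight of $G$. The following are equivalent.
\begin{enumerate}
\item The restriction of $L(\lambda)$ to $H$ is semisimple.
\item Its composition factors are pairwise non-isomorphic.
\item Every $\mu\in\Theta(\lambda)$ is reduced.
\end{enumerate}
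When these conditions hold, we have $L(\lambda)|_H\simeq\bigoplus_{\mu\in\Theta(\lambda)}L(\mu)$.
\end{theorem}

General weights are handled digit by digit.

\begin{theorem}\label{thm:digits}
Let $N\ge4$ and write $\lambda=\sum_ip^i\lambda^{(i)}$ with each $\lambda^{(i)}$ restricted. Then $L(\lambda)|_H$ is semisimple if and only if every $L(\lambda^{(i)})|_H$ is. In that case the elements of each $\Theta(\lambda^{(i)})$ are restricted, and $L(\lambda)|_H$ is the direct sum of the $L(\sum_ip^i\mu^{(i)})$ with $\mu^{(i)}\in\Theta(\lambda^{(i)})$.
\end{theorem}

Iterating the two theorems identifies the modules which have a Gelfand--Tsetlin basis.

\begin{cor}
For restricted $\lambda$, the module $L(\lambda)$ is semisimple on every $\Spin(j)$ with $2\le j<N$ if and only if condition 3 holds for $\lambda$ and for all the weights obtained from it by iterating $\Theta$. Its dimension is then the number of chains $\lambda=\lambda^N,\lambda^{N-1},\dots,\lambda^2$ with $\lambda^{j-1}\in\Theta(\lambda^j)$.
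\end{cor}

We do not treat $p=2$, and we do not describe the restrictions which fail to be semisimple.

\subsection{About the proofs}

Let $W$ be the natural module of $H$. The action of $\mathrm{Lie}\,G=\mathrm{Lie}\,H\oplus W$ gives an $H$-map $u:L(\lambda)\otimes W\to L(\lambda)$. We compose it with the resolvent of the Casimir operator $x$ of $L(\lambda)\otimes W$. On the open orbit of a product of Borel subgroups, the family $u(z-x)^{-1}$ is computed by the functions $\pi_j$ (Proposition~\ref{prop:formula}). Its residues turn highest weight vectors into new ones, one for each pivot, and a double pole rules out semisimplicity. Pivots thus play the role of Kleshchev's normal nodes \cite{Kle}.

The difficulty is to decide whether these residues give all the highest weight vectors. We do this by induction along a maximal parabolic subgroup. They do, except at $z=\hf$, where one simple pole can carry two constituents. This is the origin of rule (b), which has no analogue for $\GL(N)$.

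Several ingredients are classical in characteristic zero. The recursion in Lemma~\ref{lem:diag} is that of Perelomov and Popov \cite{PP}. Lemma~\ref{lem:transpose} is a form of a relation in Nazarov's affine Brauer algebra \cite{Naz} and of the symmetry relation for twisted Yangians. We refer to \cite{Mol} for the latter and for lowering operators. Deducing multiplicity one from an open orbit is also standard, see \cite{Bru}. We prove the versions that we use.

\subsection{Two examples}

\subsubsection{Harmonic polynomials}
Take $N\ge5$ and $\lambda=d\eps_1$ with $0<d<p$. For $\mu=j\eps_1$ we have $\alpha_i=\beta_i$ when $1<i<N-1$, and
\[
\alpha_1=d+\tfrac N2-1,\quad \beta_1=j+\tfrac N2-1,\quad \alpha_{N-1}=2-\tfrac N2,\quad \beta_{N-1}=2-j-\tfrac N2 .
\]
Let $j_0$ be the largest $j<d$ such that $j=0$ or $j+d+N\equiv3 \pmod p$. The restriction is semisimple if and only if $2j+N\not\equiv3$ for all $j_0<j<d$. It is then $\bigoplus_{j_0\le j\le d}L(j\eps_1)$.

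\subsubsection{An instance of rule (b)}
Take $N=7$, $p=3$ and $\lambda=(\frac52,\frac32,\frac12)$. One finds $\Theta(\bar\lambda)=\{(\frac32,\pm\frac12),(\frac12,\pm\frac12)\}$. The weights $(\frac52,\frac32,\pm\frac12)$ do not descend. The weights $(\frac52,\frac12,\pm\frac12)$ descend once, by (b) but not by (a). All six elements of $\Theta(\lambda)$ are reduced, so that
\[
L(\lambda)|_H=\bigoplus_\pm\Big(L(\tfrac52,\tfrac32,\pm\hf)\oplus L(\tfrac52,\hf,\pm\hf)\oplus L(\tfrac32,\hf,\pm\hf)\Big).
\]

\subsection{Organization of the paper}
In \S\ref{sec:prelim} we fix notation and reduce to restricted weights. We study the resolvent of $x$ in \S\ref{sec:resolvent}, and its composite with $u$ in \S\ref{sec:residues}. The point $\hf$ is analysed in \S\ref{sec:half}. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

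Let $V$ be an $N$-dimensional quadratic space, $e\in V$ a vector with $\langle e,e\rangle=1$, and $W=e^\perp$. Thus $G=\Spin(V)$ and $H=\Spin(W)$. The Lie algebra $\fg$ of $G$ is spanned by the operators
\[
F(a,b):c\mapsto\langle b,c\rangle a-\langle a,c\rangle b,\qquad\text{and}\qquad [X,F(a,b)]=F(Xa,b)+F(a,Xb).
\]
In a sum over $a$, the families $(w_a)$ and $(w^a)$ are dual bases. We use Steinberg's tensor product theorem, and the fact that $L(\lambda)$ is a simple $\fg$-module when $\lambda$ is restricted \cite[II.3.15--17]{Jan}.

If $N$ is even, the reflection in $e$ induces an automorphism of $G$ which fixes $H$ and changes the sign of $\lambda_{N/2}$. This exchanges $\alpha_{N/2}$ with $\alpha_{N/2+1}=-\alpha_{N/2}$, which changes neither $B$ nor the poles, the pivots or their orders. We therefore ignore this sign.

Choose an isometric involution $\sigma$ of $V$ which fixes $e$ and inverts compatible maximal tori of $H$ and $G$. Each simple module of $G$ or $H$ carries a non-degenerate symmetric form $(\cdot|\cdot)$ which is contravariant for $g\mapsto\sigma g^{-1}\sigma$. The adjoint of $F(a,b)$ is $F(\sigma b,\sigma a)$. For any contravariant form, distinct weight spaces are orthogonal, and so are non-isomorphic simple submodules.

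\begin{lem}\label{lem:ss}
Let $E$ be a finite dimensional $H$-module with a non-degenerate contravariant form. Then $E$ is semisimple in each of the following cases:
\begin{enumerate}
\item every highest weight vector of $E$ generates a simple module;
\item no highest weight vector of $E$ is isotropic;
\item the composition factors of $E$ are pairwise non-isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
In case 1, a maximal weight space generates a semisimple submodule on which the form is non-degenerate, and we pass to its orthogonal. In case 2, the radical of a highest weight submodule is isotropic, so it contains no highest weight vector and is zero. This reduces us to case 1. In case 3, an isotropic simple submodule would occur twice, so every simple submodule splits off.
\end{proof}

\subsection{Two flags in general position}\label{sub:flags}

Choose a basis $w_1,\dots,w_{N-1}$ of $W$ whose dual basis is $w^i=-(w_1+\dots+w_{N-i})$. This amounts to asking that $\langle w^i,w^j\rangle=-[i+j\le N]$, which is a non-degenerate symmetric matrix. With $w^N=0$ we have
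\[
w_i=w^{N+1-i}-w^{N-i},\qquad\langle w_i,w_j\rangle=\delta_{i+j,N+1}-\delta_{i+j,N}.
\]
The flag defined by $(w_i)$ is self-dual. We take its stabilizer as the Borel subgroup $B_H$ of $H$, with Lie algebra $\fb_H$. The operator $F_{ij}=F(w_i,w^j)$ lies in $\fb_H$ for $i\le j$, and there $\mu(F_{ij})=\delta_{ij}\mu_i$.

The vectors $\xi_i=w^i+e$, for $1\le i\le N$, satisfy $\langle\xi_i,\xi_j\rangle=[i+j>N]$. They define a self-dual flag of $V$. Let $B'\subset G$ be its stabilizer and $\fb'$ the Lie algebra of $B'$. If $X\in\fb'$ has diagonal entries $-t_1,\dots,-t_N$, put $\lambda(X)=\sum_{2i\le N}\lambda_it_i$. There is a non-zero linear form $\theta$ on $L(\lambda)$ which transforms under $B'$ by $\lambda$. We have
\[
F(w_i,\xi_j)\xi_l=[j+l>N](\xi_{N+1-i}-\xi_{N-i})-\delta_{il}\xi_j .
\]
Hence $F(w_i,\xi_j)\in\fb'$ for $j\le i$, and
\begin{equation}\label{eq:theta}
\theta\circ\big(F_{ij}+F(w_i,e)\big)=\delta_{ij}\lambda_i\,\theta\qquad(j\le i).
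\end{equation}
It also follows that $\fg=\fb'+\fb_H$.

\begin{lem}\label{lem:multone}
Let $\lambda$ be restricted. If $f\in L(\lambda)$ is a non-zero eigenvector of $\fb_H$, then $\theta(f)\ne0$. In particular the eigenspaces of $\fb_H$ have dimension at most one, and the $H$-socle of $L(\lambda)$ is multiplicity free.
\end{lem}

\begin{proof}
If $\theta(f)=0$, then $\theta$ vanishes on $U(\fb')U(\fb_H)f=U(\fg)f=L(\lambda)$.
\end{proof}

Together with Lemma~\ref{lem:ss}, this gives the equivalence of 1 and 2 in Theorem~\ref{thm:main}.

\subsection{Reduction to restricted weights}

We deduce Theorem~\ref{thm:digits} from Theorem~\ref{thm:main}. Write $L(\lambda)=E\otimes E'^{[1]}$ with $E=L(\lambda^{(0)})$, and let $H_1$ be the Frobenius kernel of $H$. For restricted $\mu$, the $H$-module $\Hom_{H_1}(L(\mu),E)$ has dimension at most one by Lemma~\ref{lem:multone}, so it is trivial. The $H_1$-socle of $E$ is therefore a direct sum of restricted simple $H$-modules.

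If $L(\lambda)$ is semisimple for $H$, it is semisimple for $H_1$. Then so is $E$, and hence $E$ is semisimple for $H$. For a summand $L(\mu)$ of $E$, the module $E'^{[1]}=\Hom_{H_1}(L(\mu),L(\lambda))$ is semisimple as well, and we continue by induction. Conversely, if the restrictions of all the $L(\lambda^{(i)})$ are semisimple, their summands are restricted and Steinberg's theorem for $H$ applies.

\section{The resolvent of the Casimir operator}\label{sec:resolvent}

For any $H$-module $E$, define $H$-endomorphisms of $E\otimes W$ by
\[
\Omega(m\otimes w)=\sum_aF(w,w^a)m\otimes w_a,\qquad x=\Omega+\tfrac{N-2}2,\qquad R(z)=(z-x)^{-1}.
\]
Let $\Pi_r$ be the projection on the generalized $r$-eigenspace of $x$. The operator $x$ is half the difference of the Casimir operators of $E\otimes W$ and of $E$.

In this section $M=L(\mu)$ is a simple $H$-module. Then $x$ is central in $\End_H(M\otimes W)$. A highest weight vector of $M\otimes W$ has weight $\mu+\eps_j$ for some $j$, and $x$ acts on it by $\beta_j$. If $x$ acts by $r$ on a simple submodule or quotient $M'$ of $M\otimes W$, then it acts by $-r$ on a simple submodule or quotient of $M'\otimes W$ isomorphic to $M$.

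\subsection{Transposition}

For $A\in\End_H(M\otimes W)$, define $A(w,w')\in\End(M)$ by $A(m\otimes w)=\sum_aA(w,w^a)m\otimes w_a$. Then
\[
(A'A)(w,w')=\sum_aA'(w_a,w')A(w,w^a),\qquad[X,A(w,w')]=A(Xw,w')+A(w,Xw')
\]
for $X\in\mathrm{Lie}\,H$. Put $A^t(w,w')=A(w',w)$ and $\tr A=\sum_aA(w_a,w^a)$. The latter is a scalar.

\begin{lem}\label{lem:transpose}
We have $(xA)^t=-A^tx-A+\tr A$. In particular, if $xA=rA$ then $A^t(x+r)=\tr A-A$.
\end{lem}

\begin{proof}
In $(\Omega A)^t(w,w')=\sum_aF(w_a,w)A(w',w^a)$, move $F(w_a,w)$ to the right. This gives $-(A^t\Omega)(w,w')$ plus the two commutator terms
\[
\sum_aA(F(w_a,w)w',w^a)=\langle w,w'\rangle\tr A-A(w,w'),\qquad\sum_aA(w',F(w_a,w)w^a)=(2-N)A(w',w).
\]
The shift from $\Omega$ to $x$ absorbs the last term.
\end{proof}

\subsection{Diagonal entries}

Let $f$ be a highest weight vector of $M$, let $v_i\in W$ have weight $\eps_i$, and let $(v^i)$ be the dual basis. Write $A_{[i]}$ for the coefficient of $f\otimes v_i$ in $A(f\otimes v_i)$.

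\begin{lem}\label{lem:diag}
With the notation \eqref{eq:Ri}, we have $R(z)_{[i]}=R_i(z)$ for $2i\le N$, and
\begin{equation}\label{eq:sym}
R(z)^t+\frac1{2z}R(z)=-\tau(z)R(-z).
\end{equation}
Moreover, $\mu$ is clear if and only if $x+\hf$ is invertible on $M\otimes W$.
\end{lem}

\begin{proof}
Let $2i\le N$. Take the coefficient of $f$ in $(\Omega A)(v_i,v^i)f=\sum_jF(v_j,v^i)A(v_i,v^j)f$. The terms $j>i$ contribute $0$, and the term $j=i$ contributes $\mu_iA_{[i]}$. For $j<i$ the operator $F(v_j,v^i)$ kills $f$, and the commutator contributes $A_{[j]}-A_{[i]}$. Thus $(xA)_{[i]}=\beta_iA_{[i]}+\sum_{j<i}A_{[j]}$. Since $xR(z)=zR(z)-1$, this is a recursion for $R(z)_{[i]}$, whose solution is $R_i(z)$.

Lemma~\ref{lem:transpose} gives $R(z)^t(z+x)=1+\tr R(z)-R(z)$. This is \eqref{eq:sym} with $\tau$ replaced by $\tilde\tau=1+\tr R(z)-\frac1{2z}$. Put
\[
S(z)=1+\sum_{2i<N}R_i(z)=\prod_{2i<N}\frac{z-\beta_i+1}{z-\beta_i}.
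\]
We sum the diagonal entries of $R(z)$, using $A_{[N-i]}=(A^t)_{[i]}$ for $2i<N$ and $R_{N/2}=S/z$ for even $N$. We get $\tilde\tau(z)S(-z)=(1+\frac{(-1)^N}{2z})S(z)$. By the symmetries of the $\alpha_i$ and $\beta_i$, this says that $\tilde\tau=\tau$.

Finally, $A$ is determined by the $A_{[i]}$. Indeed $f\otimes W$ generates $M\otimes W$. So if $A\ne0$, the $B_H$-stable space $A(f\otimes W)$ contains a highest weight vector, and such a vector has a non-zero component in $f\otimes W$ because $M$ is simple. Thus $R(z)$ is regular at $-\hf$ if and only if all its diagonal entries are. By \eqref{eq:sym}, this means that $\mu$ is clear.
\end{proof}

\begin{lem}\label{lem:nosummand}
Suppose that $\mu$ is clear and that $C=R(-\hf)$ satisfies $C^t\ne C$. Then $M$ is not a direct summand of $\Pi_{-1/2}(M'\otimes W)$ for any simple module $M'$.
\end{lem}

\begin{proof}
Otherwise the inclusion and the projection give, by adjunction, maps $M\otimes W\to M'\to M\otimes W$. Their composite $A$ satisfies $xA=\hf A$ and $\tr A=1$. Lemma~\ref{lem:transpose} then gives $A^t+A=-C$, so that $C^t=C$.
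\end{proof}

\section{Residues and highest weight vectors}\label{sec:residues}

For a $\fg$-module $E$, define $u:E\otimes W\to E$ by $u(m\otimes w)=F(w,e)m$.

\subsection{The main formula}

We allow general coefficients, because a deformation is needed in \S\ref{sub:exist}.

\begin{prop}\label{prop:formula}
Let $E$ be a $\fg$-module over a commutative $k$-algebra, and let $\lambda$ and $\mu$ have coordinates in this algebra. Let $\theta$ be a linear form on $E$ of weight $\lambda$ under $\fb'$. Let $f\in E$ be a vector of weight $\mu$ under $\fb_H$, with $\theta(f)=1$. Then, as series in $z^{-1}$,
\begin{align}
\theta\big(uR(z)(f\otimes w_j)\big)&=\pi_{j-1}(z)-\pi_j(z),\label{eq:psi}\\
\sum_j\theta\big(F(w_j,e)\,uR(z)(f\otimes w^j)\big)&=B(z)-z-\tfrac{N-2}2.\label{eq:bubble}
\end{align}
\end{prop}

\begin{proof}
Put $\varphi=uR(z)$, $\psi(w)=\theta(\varphi(f\otimes w))$, $\psi_i=\psi(w_i)$ and $d_i=\lambda_i-\mu_i=\alpha_i-\beta_i$. The map $\varphi$ commutes with $\mathrm{Lie}\,H$. So \eqref{eq:theta} gives $\theta(u(f\otimes w_i))=d_i$ and
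\begin{equation}\label{eq:step}
\theta\big(F(w_i,e)\varphi(f\otimes w)\big)=d_i\psi(w)-\psi(F_{ii}w).
\end{equation}
For $j<i$, the quantity $\theta(F_{ij}\varphi(f\otimes w))$ is the opposite of \eqref{eq:step}. Now $\Omega(f\otimes w_i)=\mu_if\otimes w_i+\sum_{j<i}F_{ij}f\otimes w_j$. Therefore
\[
\theta\big(\varphi\,\Omega(f\otimes w_i)\big)=\mu_i\psi_i-d_i\sum_{j<i}\psi_j+\sum_{j<i}\psi\big((F_{ii}-F_{ij})w_j\big).
\]
We have $(F_{ii}-F_{ij})w_j=-w_i-\langle w_i,w_j\rangle(w^i-w^j)$. By \S\ref{sub:flags}, the sum of these vectors over $j<i$ is $(1-i+[2i>N])w_i$. The equation $\varphi(z-x)=u$ thus reads
\[
(z-\beta_i)\psi_i=d_i\Big(1-\sum_{j<i}\psi_j\Big).
\]
By induction $1-\sum_{j\le i}\psi_j=\pi_i$, which proves \eqref{eq:psi}.

Next, $F_{jj}w^j=-w^j-[2j\le N]w_j$ and $\psi(w^j)=\pi_{N-j}-1$. With $n=\lfloor N/2\rfloor$, we also have $d_{N-i}+1=\beta_i-\alpha_{i+1}+\delta_{in}$. By \eqref{eq:step}, the left side of \eqref{eq:bubble} is
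\[
\sum_i(d_{N-i}+1)(\pi_i-1)+1-\pi_n=\sum_i(\beta_i-\alpha_{i+1})(\pi_i-1).
\]
This telescopes, because $(\beta_i-\alpha_{i+1})\pi_i=(z-\alpha_{i+1})\pi_i-(z-\alpha_i)\pi_{i-1}$. Since $\sum\beta_i-\sum\alpha_i=\frac{N-2}2$, we obtain \eqref{eq:bubble}.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:pivot}
Let $\lambda$ be restricted, and let $f\in L(\lambda)$ be a highest weight vector for $H$ of weight $\mu$.
\begin{enumerate}
\item The order of the pole of $uR(z)$ on $f\otimes W$ at $r$ is $\max_jo_j(r)$.
\item Let $j$ be a pivot of $\mu$ at $r$, and put $\varphi=u(x-r)^{o_j(r)-1}\Pi_r$. Then $\varphi(f\otimes w_i)=0$ for $i<j$, and $\varphi(f\otimes w_j)$ is a non-zero highest weight vector of weight $\mu+\eps_j$.
\item If $L(\lambda)|_H$ is semisimple, then $\mu$ is reduced.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\varphi$ be the coefficient of $(z-r)^{-q}$ in $uR(z)$, with $q\ge1$. If $\varphi$ kills $f\otimes w_1,\dots,f\otimes w_{i-1}$, then $\varphi(f\otimes w_i)$ transforms under $B_H$ by $\mu+\eps_i$. By Lemma~\ref{lem:multone}, it vanishes if and only if $\theta$ kills it. By \eqref{eq:psi}, the first $i$ for which it does not vanish is the first $i$ with $o_i(r)=q$. This proves 1 and 2. In case 3, the operator $x$ acts by a scalar on each simple quotient of $L(\mu)\otimes W$, so that $u(x-r)\Pi_r=0$ on $L(\mu)\otimes W$.
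\end{proof}

\section{The residue at $\hf$}\label{sec:half}

In this section $\lambda$ is restricted, $L=L(\lambda)$ is semisimple for $H$, and $M=L(\mu)$ is a summand with projection $\pr$. We allow $N=2$, where $L$ is any character. We assume that $\mu$ is clear and that $B$ is regular at $\hf$, and we set $C=R(-\hf)$ on $M\otimes W$. The results will be applied to $\Spin(N-2)$.

\subsection{The Gram operator}

Define $Q\in\End_H(M\otimes W)$ by $Q(w,w')=\pr F(w',e)F(w,e)$. Put $Q_r=Q\Pi_r$ and $t_r=\tr Q_r$. By Corollary~\ref{cor:pivot} we have $xQ_r=rQ_r$. Up to sign, $Q_r$ represents the pullback of the contravariant form by $u\Pi_r$. Every $H$-submodule of $L$ is non-degenerate, so $Q_r\ne0$ exactly when $r$ is a pole of $\mu$. Formula \eqref{eq:bubble} reads
\begin{equation}\label{eq:B}
B(z)=z+\tfrac{N-2}2+\sum_r\frac{t_r}{z-r}.
\end{equation}
In particular $t_{1/2}=0$, and $B$ is regular at $-\hf$.

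\begin{lem}\label{lem:half}
We have $Q_{1/2}^t=-Q_{1/2}$ and $B(\hf)(C^t-C)=-4Q_{1/2}$. Moreover:
\begin{enumerate}
\item If $\hf$ is a pole of $\mu$, then $B(\hf)\ne0$ and $C^t\ne C$.
\item Suppose that $\hf$ is not a pole of $\mu$, that $B(\hf)=0$ and that $B(-\hf)\ne0$. Then $x-\hf$ is invertible, $R(\hf)^t=-R(\hf)$, the zero of $B$ at $\hf$ is simple, and $C^t\ne C$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem:transpose} gives $Q_r^t(x+r)=t_r-Q_r$, whence the first identity. The relation $[F(w,e),F(w',e)]=-F(w,w')$ gives $\sum_rQ_r^t=Q-\Omega$. Multiply this on the right by $\Pi_{1/2}$, and note that $Q_{-1/2}=0$. We obtain
\[
\sum_{r\ne-1/2}\frac{t_r}{x+r}\Pi_{1/2}-Q_{1/2}=Q_{1/2}-\Omega\,\Pi_{1/2},\qquad\text{that is,}\qquad 2Q_{1/2}=-B(-x)\Pi_{1/2}.
\]
So the polar part of $B(-z)R(z)$ at $\hf$ is $-2Q_{1/2}/(z-\hf)$. Replacing $z$ by $-z$ in \eqref{eq:sym} gives
\begin{equation}\label{eq:sym2}
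B(z)\Big(R(-z)^t-\frac1{2z}R(-z)\Big)=\frac{z-\hf}{z}\,B(-z)R(z).
\end{equation}
At $z=\hf$ this is the second identity, and 1 follows.

In case 2 we have $Q_{1/2}=0$, so $\Pi_{1/2}=0$. Since $\tau(\hf)=0$, formula \eqref{eq:sym} shows that $R(\hf)^t=-R(\hf)$. The right side of \eqref{eq:sym2} vanishes to order exactly one at $\hf$, which gives the last two claims.
\end{proof}

\subsection{A linear equation}

The following lemma will produce the constituents which the pivots miss at the first step.

\begin{lem}\label{lem:tie}
Suppose that $\hf$ is a pole of $\mu$. There are $0\ne m\in M$ and $y\in L\otimes W$ such that
\[
(x+\hf)y=\sum_aF(w^a,e)m\otimes w_a,\qquad \pr\big(u(y)+\tfrac{N-1}2m\big)=\hf B(\hf)\,m\ne0 .
\]
\end{lem}

\begin{proof}
Put $u_r=u\Pi_r$ and $\iota_r(m)=\sum_au_r(m\otimes w^a)\otimes w_a$. The right side of the first equation is $\sum_r\iota_r(m)$. We have $x\iota_r=-r\iota_r$ and $\pr u\iota_r=t_r$. For $r\ne\hf$ we can therefore divide $\iota_r(m)$ by $\hf-r$. It remains to treat $r=\hf$.

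For $m_0\in M$ and $w,w'\in W$, put
\[
y(w,w')=\sum_au_{1/2}\big(C(w,w^a)m_0\otimes w'\big)\otimes w_a .
\]
On $(M\otimes W)\otimes W$, the operator $x$ is the sum of the operator $x$ of the two outer factors and of the map $w'\otimes w\mapsto w\otimes w'-\langle w,w'\rangle\sum_aw^a\otimes w_a$. Using $(x+\hf)C=-1$ and $u_{1/2}C=-u_{1/2}$, we get
\[
(x+\hf)\,y(w,w')=-u_{1/2}(m_0\otimes w')\otimes w-u_{1/2}(m_0\otimes w)\otimes w'-\iota_{1/2}\big(C(w,w')m_0\big).
\]
We also have $\pr u(y(w,w'))=(Q_{1/2}^tC)(w,w')m_0=Q_{1/2}(w,w')m_0$.

By Lemma~\ref{lem:half} we can choose $m_0,w,w'$ so that $m=(C^t-C)(w,w')m_0$ is non-zero. Then $y_0=y(w,w')-y(w',w)$ satisfies
\[
(x+\hf)y_0=\iota_{1/2}(m),\qquad\pr u(y_0)=2Q_{1/2}(w,w')m_0=-\hf B(\hf)m .
\]
Take $y=y_0+\sum_{r\ne1/2}(\hf-r)^{-1}\iota_r(m)$. The second equation follows from \eqref{eq:B} at $z=\hf$.
\end{proof}

\section{Proof of the criterion}\label{sec:proof}

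We prove Theorem~\ref{thm:main} by induction on $N$. For $N\le2$ its conclusions hold trivially for every character. Let $N\ge3$, let $\lambda$ be restricted, and put $L=L(\lambda)$.

\subsection{Levels}

Let $w_+=w_1$ and $w_-$ be weight vectors of weights $\pm\eps_1$ with $\langle w_+,w_-\rangle=1$. Let $\bar V$ and $\bar W$ be the orthogonals of $\{w_+,w_-\}$ in $V$ and in $W$. A bar marks the objects attached to the pair $(\bar V,\bar W)$, and sums over $a$ or $b$ now refer to dual bases of $\bar W$. For $v\in\bar V$, put $K_v=F(w_+,v)$ and $P_v=F(v,w_-)$. The $K_v$ commute with each other, and so do the $P_v$. The adjoint of $K_v$ is $P_{\sigma v}$. For $w,w'\in\bar W$,
\begin{equation}\label{eq:comm}
[K_{v'},P_v]=\langle v,v'\rangle F(w_+,w_-)-F(v,v'),\qquad[K_w,F(w',e)]=\langle w,w'\rangle K_e .
\end{equation}
Let $\fp$ be the span of the $P_w$ with $w\in\bar W$.

The \emph{level} of a weight $\mu$ is $\lambda_1-\mu_1$. This defines a grading $L=\bigoplus_{\ell\ge0}L_\ell$. By Smith's theorem \cite{Smi}, the top level $L_0$ is the simple $\bar G$-module $L(\bar\lambda)$. Put
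\[
Z_\ell=\{m\in L_\ell:K_wm=0\text{ for all }w\in\bar W\}.
\]
This $\bar H$-module is orthogonal to $\fp L$.

For $\ell\ge1$, the operator $K_e$ embeds $Z_\ell$ in $Z_{\ell-1}$. Indeed, a vector of its kernel is orthogonal to $\sum_vP_vL_{\ell-1}=L_\ell$. Since $K_e^p=0$, we have $Z_\ell=0$ for $\ell\ge p$. For $\ell<p$, the higher divided powers of the $K_w$ vanish on $L_\ell$. Hence the highest weight vectors of $H$ in $L_\ell$ are those of $\bar H$ in $Z_\ell$.

Conditions 1 and 3 of Theorem~\ref{thm:main} each imply the same condition for $\bar\lambda$. By induction, we may therefore assume that $Z_0=L_0$ is the multiplicity free sum of the $L(\bar\mu)$ with $\bar\mu\in\Theta(\bar\lambda)$. Every $Z_\ell$ is then semisimple and multiplicity free. Consider the statement
\begin{itemize}
\item[$(\mathrm S_\ell)$] $Z_\ell$ is the sum of the $L(\bar\mu)$ for $\mu\in\Theta(\lambda)$ of level $\ell$, and the form is non-degenerate on each summand.
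\end{itemize}
The statement $(\mathrm S_0)$ holds.

\begin{prop}\label{prop:step}
Let $1\le\ell<p$. Assume $(\mathrm S_{\ell-1})$, and assume that all the elements of $\Theta(\lambda)$ of level less than $\ell$ are reduced. Then $(\mathrm S_\ell)$ holds.
\end{prop}

This proposition implies Theorem~\ref{thm:main}. If condition 3 holds, then all the $(\mathrm S_\ell)$ hold. So no highest weight vector of $L$ is isotropic, and $L$ is semisimple by Lemma~\ref{lem:ss}, with the stated constituents. Conversely, suppose that $L$ is semisimple. Then $(\mathrm S_\ell)$ and Corollary~\ref{cor:pivot} show that the elements of $\Theta(\lambda)$ of level $\ell$ are reduced, and condition 3 follows by induction on $\ell$.

The rest of the paper proves Proposition~\ref{prop:step}.

\subsection{Preliminary computations}

Let $\mu\in\Theta(\lambda)$ have level $\ell-1$. Let $M\simeq L(\bar\mu)$ be the corresponding summand of $Z_{\ell-1}$, with highest weight vector $f$. Put $r=\beta_{N-1}$, which depends only on $\ell$. Then $\beta_1=1-r$, $\alpha_1=\ell-r$, and
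\begin{equation}\label{eq:pibar}
\pi_{j+1}=\frac{z-\alpha_1}{z-\beta_1}\,\bar\pi_j\quad(0\le j\le N-3),\qquad\pi_{N-1}=\frac{(z-\alpha_1)\bar B(z)}{(z-\beta_1)(z-r)}.
\end{equation}
Let $\fp$ act diagonally on $L\otimes W$. For $m\in M$ and $w\in\bar W$, the definition of $x$ gives
\begin{equation}\label{eq:triang}
\begin{gathered}
x(m\otimes w_+)=\beta_1\,m\otimes w_+,\qquad x(m\otimes w)=\bar x(m\otimes w)+P_w(m\otimes w_+),\\
x(m\otimes w_-)=r\,m\otimes w_--\sum_aP_{w^a}(m\otimes w_a).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{eq:cong}
u\Pi_r(f\otimes w_-)\equiv-P_ef\pmod{\fp L}.
\end{equation}

\begin{lem}\label{lem:nec}
Suppose that $L(\bar\mu)$ occurs in $Z_\ell$. Then $r$ is a pole of $\mu$. Moreover, the module $\bar\Pi_{-r}(M\otimes\bar W)$ is semisimple, and its constituents occur in $Z_\ell$.
\end{lem}

\begin{proof}
Write $f=K_ef'$ with $f'\in Z_\ell$. Then $(f'|P_ef)=(f|f)\ne0$. By \eqref{eq:cong} and Corollary~\ref{cor:pivot}, $r$ is a pole of $\mu$.

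Define $\rho:M\otimes\bar W\to L_\ell$ by $\rho(m\otimes w)=P_wm$. For $m'\in Z_\ell$, formula \eqref{eq:comm} gives
\[
\big(F(w',e)m'\,\big|\,\rho(m\otimes w)\big)=\langle\sigma w,w'\rangle\,(K_em'|m).
\]
Since $M$ is non-degenerate and contained in $K_eZ_\ell$, the map $\rho$ is injective. By \eqref{eq:comm} again, $K_{w'}P_wm=-(\bar x+r)(w,w')m$. So $\rho$ embeds $\ker(\bar x+r)$ in the semisimple module $Z_\ell$. This kernel contains all the highest weight vectors of $\bar\Pi_{-r}(M\otimes\bar W)$, and Lemma~\ref{lem:ss} applies.
\end{proof}

\begin{lem}\label{lem:cases}
Suppose that $r=\hf$ is a pole of $\mu$ and that $N-1$ is not a pivot.
\begin{enumerate}
\item If $\ell=1$, then $\hf$ is a pole of $\bar\mu$ and $\bar B$ is regular at $\hf$.
\item If $\ell\ge2$, then $\hf$ is not a pole of $\bar\mu$, we have $\bar B(\hf)=0$, and $\bar B(-\hf)$ is finite and non-zero.
\end{enumerate}
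\end{lem}

\begin{proof}
If $\ell=1$ then $\alpha_1=\beta_1$, and otherwise $\alpha_1\ne\pm\hf$. As $\mu$ is reduced, everything but the last claim follows from \eqref{eq:pibar}. If $\ell\ge2$, the weight $\mu+\eps_1$ is reduced and descends. Its last entry $\beta_{N-1}$ is $-\hf$, so it descends by rule (a). Thus $(z-\alpha_1)\bar B(z)/((z-\frac32)(z+\hf))$ has a pole of order exactly one at $-\hf$.
\end{proof}

\subsection{Weights which descend give constituents}\label{sub:exist}

Suppose that $\mu$ descends. It suffices to find a vector $\zeta\in Z_\ell$ with a non-zero $L(\bar\mu)$-component, such that $\zeta\equiv P_em$ modulo $\fp L$ for some $0\ne m\in M$. Indeed, for $m'$ in the summand $L(\bar\mu)$ of $Z_\ell$ we then have $(m'|\zeta)=(K_em'|m)$, which is not identically zero. So this summand is non-degenerate.

\subsubsection{Rule (a)}
As $\mu$ is reduced, Corollary~\ref{cor:pivot} and \eqref{eq:cong} show that $\zeta=u\Pi_r(f\otimes w_-)$ works. From now on we suppose that (a) fails and that (b) holds, so that Lemma~\ref{lem:cases} applies.

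\subsubsection{Rule (b) with $\ell=1$}
Apply Lemma~\ref{lem:tie} to the summand $M$ of $L_0$. We get $m\in M$ and $y=\sum_ay_a\otimes w_a\in L_0\otimes\bar W$. Put $\zeta=P_em+\sum_aP_{w_a}y_a$. On $L_0$, the operator $F(w_+,w_-)$ acts by $\lambda_1$, which equals $-\frac{N-3}2$ in $k$ because $\alpha_1=\hf$. Hence \eqref{eq:comm} gives
\[
\sum_aK_{w^a}\zeta\otimes w_a=\sum_aF(w^a,e)m\otimes w_a-(\bar x+\hf)y=0,\qquad K_e\zeta=-\bar u(y)-\tfrac{N-3}2m .
\]
So $\zeta\in Z_1$, and $K_e\zeta$ has a non-zero component in $M$.

\subsubsection{Rule (b) with $\ell\ge2$}
By Lemma~\ref{lem:half}, the resolvent $\bar R$ on $M\otimes\bar W$ is regular and antisymmetric at $\hf$, and $\bar B$ has a simple zero there. If $N=3$ this is obvious, as $\bar W=0$ and $\bar B=z-\hf$.

We deform the first coordinate. Embed $L$ in $k[G]$ by $m\mapsto(g\mapsto\theta(gm))$, and put $\delta(g)=\langle\xi_1,gw_1\rangle$. Let $E$ be the space of functions in $k[G][\delta^{-1}]$ which transform on the left by the character $\lambda$ of $B'$, with scalars extended to $k[t]_{(t)}$. Let $X\in\fg$ act on $E$ by $\phi\mapsto X\phi+t\,\phi\,\delta^{-1}X\delta$. Evaluation at $1$ extends $\theta$ to a form of weight $\lambda+t\eps_1$, and $f$ now has weight $\mu+t\eps_1$. We normalize $\theta(f)=1$. The formulas \eqref{eq:pibar} and \eqref{eq:triang} remain valid, with
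\[
\alpha_1=\ell-\hf+t,\qquad\beta_1=\hf+t,\qquad r=\hf-t.
\]
By \eqref{eq:triang}, the residue of $R(z)(f\otimes w_-)$ at $z=r$, computed over $k(t)$, is
\[
h=f\otimes w_--\sum_aP_{w^a}\bar R(r)(f\otimes w_a)+\frac1{2t}\sum_{a,b}P_{w^a}P_{w_b}\big(\bar R(r)(w_a,w^b)f\otimes w_+\big).
\]
The $P$'s commute, so the double sum depends only on $\bar R(r)+\bar R(r)^t$, which vanishes at $t=0$. Therefore $h$ is regular at $t=0$. Its value $h_0$ lies in $f\otimes w_-+\fp(L\otimes W)$.

For $w\in\bar W$, the vector $K_wh$ is killed by $x-r$. It lies in $U(\fp)(M\otimes(kw_+\oplus\bar W))$, where $x-r$ is injective over $k(t)$. So $K_wh=0$. Hence $\zeta=u(h_0)$ lies in $Z_\ell$, is congruent to $-P_ef$, and transforms by $\bar\mu$ under the Borel subgroup of $\bar H$.

It remains to see that $\zeta\ne0$. By \eqref{eq:psi} and \eqref{eq:pibar}, $\theta(u(h))$ is a non-zero constant multiple of
\[
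\operatorname*{Res}_{z=r}\pi_{N-1}=\frac{(1-\ell-2t)\,\bar B(\hf-t)}{-2t}.
\]
This does not vanish at $t=0$.

\subsection{There are no other constituents}

Suppose that $L(\bar\mu)$ occurs in $Z_\ell$. By $(\mathrm S_{\ell-1})$, the weight $\mu=(\lambda_1-\ell+1,\bar\mu)$ lies in $\Theta(\lambda)$. We must show that it descends, so we assume that $N-1$ is not a pivot. By Lemma~\ref{lem:nec}, $\mu$ has a pivot $j<N-1$ at $r$. Put $\nu=\mu-\eps_1$, which is the weight of a highest weight vector of $L$. We show that $r=\hf$ and that $\bar\mu$ is clear.

\subsubsection{The case $r\ne0,\hf$}
Here $j\ne1$ and $2j\ne N$. The weights $\mu$ and $\nu$ have the same orders $o_i(r)$ for $i<N-1$, so $j$ is a pivot of $\nu$. By Corollary~\ref{cor:pivot}, $L$ has a highest weight vector of weight $\nu+\eps_j$. Lemma~\ref{lem:nec} then shows that $r$ is a pole of $\mu+\eps_j$. But passing from $\mu$ to $\mu+\eps_j$ lowers $o_i(r)$ by one for $i\ge j$, and leaves it unchanged for $i<j$. Since $\mu$ is reduced, no pole remains at $r$. This case is therefore impossible.

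\subsubsection{The case $r=0$}
Here $\beta_1=1$ and $\alpha_1=\ell\ne0$. By \eqref{eq:pibar}, $\bar\mu$ has the pivot $i=j-1$ at $0$, and $\bar B$ is regular at $0$. Put $\bar N=N-2$.

We first reduce to the case $2i\le\bar N$. Suppose that $2i>\bar N$. The index $j$ is also a pivot of $\nu$, now of order two. So $L(\bar\mu')$ occurs in $Z_\ell$, where $\bar\mu'=\bar\mu+\bar\eps_i$. This change of weight exchanges the entries $\bar\beta_i=0$ and $\bar\beta_{\bar N-i}=1$, and does not alter $\bar B$. By Corollary~\ref{cor:pivot} applied to $L_0$, the component $L(\bar\mu)\otimes\bar W\to L(\bar\mu')$ of $\bar u$ is non-zero. By contravariance, so is the component $L(\bar\mu')\otimes\bar W\to L(\bar\mu)$. The latter factors through $\bar\Pi_0$. It does not kill the product of a highest weight vector with a vector of weight $\bar\eps_{\bar N-i}$. By Corollary~\ref{cor:pivot}, $\bar\mu'$ has a pivot at $0$ which is at most $\bar N-i$. We replace $\bar\mu$ by $\bar\mu'$.

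So let $2i\le\bar N$. Let $a$, $b$ and $c$ be the numbers of indices $s\le i$ with $\bar\alpha_s=0$, with $\bar\beta_s=0$ and with $\bar\beta_s=1$ respectively. Since $\bar\mu$ is reduced and $i$ is a pivot, $b-a=1$.

We claim that the order of the pole of $\bar B$ at $0$ is at least $b+c-2a$. If $2i=\bar N$, there is equality. Otherwise
\[
\bar B(z)=B^\circ(z)\prod_{s\le i}\frac{z^2-\bar\alpha_s^2}{(z-\bar\beta_s)(z-1+\bar\beta_s)},
\]
where $B^\circ$ is attached to the weights obtained by deleting the first $i$ coordinates of $\bar\lambda$ and $\bar\mu$. We have $\bar\alpha_i\ne\bar\beta_i=0$. So the $i$th coordinate was lowered in the construction of $\bar\mu\in\Theta(\bar\lambda)$. The last of these descents took place with $r=0$, hence by rule (a). Thus $(z-\bar\alpha_i)B^\circ(z)/(z(z-1))$ has a pole at $0$, and $B^\circ$ does not vanish there. This proves the claim.

As $\bar B$ is regular at $0$, we get $b+c\le2a$, that is, $b-c\ge2$. But $b-c$ is the order of the pole of $\bar R_i$ at $0$. By Lemma~\ref{lem:diag}, $\bar x$ is non-zero on $\bar\Pi_0(L(\bar\mu)\otimes\bar W)$. This module is then not semisimple, contrary to Lemma~\ref{lem:nec}. So this case is impossible too.

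\subsubsection{The case $r=\hf$}
Let $\mathcal S$ be the set of all $\bar\mu$ occurring in $Z_\ell$ for which $N-1$ is not a pivot of $\mu$. Suppose that some element of $\mathcal S$ is not clear. Among these, choose $\bar\mu$ with the largest number of entries $\bar\beta_s$ equal to $\hf$.

By Lemmas~\ref{lem:diag} and~\ref{lem:nec}, the module $\bar\Pi_{-1/2}(L(\bar\mu)\otimes\bar W)$ has a direct summand $L(\bar\mu')$ which occurs in $Z_\ell$. Here $\bar\mu'=\bar\mu+\bar\eps_i$ with $\bar\beta_i=-\hf$. This change of weight replaces the two entries $-\hf$ and $\frac32$ by $\hf$. The orders $o_s(\hf)$ can only increase, so $\mu'=(\mu_1,\bar\mu')$ also has a pivot at $\hf$ before $N-1$. As $\mu'$ is reduced, this is its only pivot at $\hf$, and $\bar\mu'\in\mathcal S$.

By our choice of $\bar\mu$, the weight $\bar\mu'$ is clear. Lemmas~\ref{lem:cases} and~\ref{lem:half} show that its operator $C$ is not symmetric. This contradicts Lemma~\ref{lem:nosummand}. Hence every element of $\mathcal S$ is clear, and $\mu$ descends by rule (b).

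This completes the proof of Proposition~\ref{prop:step}, and with it that of Theorem~\ref{thm:main}. \qed

\end{document}
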